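\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathsf{V}}
\newcommand{\cat}{\mathscr{C}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\sln}{\mathfrak{sl}}
\newcommand{\vp}{\varphi}

\newtheorem{theo}{Theorem}[section]
\newtheorem{Lem}[theo]{Lemma}
\newtheorem{Prop}[theo]{Proposition}
\newtheorem{Cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theo]{Definition}

\begin{document}
\title[Asymptotic faithfulness at a fixed root of unity]{Asymptotic faithfulness of modified Hennings representations at a fixed root of unity}
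\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Modified Hennings invariants give representations of mapping class groups, and it has been asked whether these are faithful at a fixed root of unity. We fix any root of unity of odd order at least $3$ and consider the small quantum groups of $\sln_N$. We prove that every non central mapping class of a closed surface of genus at least $2$ acts non trivially for all large $N$. The bound on $N$ is uniform on pseudo-Anosov classes of bounded volume, so a single TQFT detects all of them. We also prove asymptotic faithfulness for the action of the Torelli group in the graded theory, for almost every cohomology class.
\end{abstract}

\maketitle

MSC: 57K16, 57K20, 17B37.

Key words: small quantum group, unrolled quantum group, Hennings type invariant, mapping class group, asymptotic faithfulness, Hecke algebra.

\section{Introduction}

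Small and unrolled quantum groups at a root of unity give non semi-simple invariants of $3$-manifolds which extend to TQFTs (see \cite{BCGP,DGP,DGP2,DR}). In \cite{GHP}, Geer, Ha and Patureau-Mirand give a Hennings type formula for these invariants, for manifolds equipped with a cohomology class $\omega$. A main reason for studying them is the action of the mapping class group on their state spaces. The whole group acts when $\omega=0$, and the Torelli group acts for every $\omega$. For $\sln_2$ and $\omega=0$, Dehn twists have infinite order \cite{BCGP,DGGPR}, so the usual source of kernel elements is absent. Blanchet, Costantino, Geer and Patureau-Mirand asked whether these actions are faithful at a fixed root of unity \cite[Questions 1.5 and 1.7]{BCGP}.

The semi-simple representations are not faithful. By the theorems of Andersen \cite{An} and of Freedman, Walker and Wang \cite{FWW}, they become faithful modulo the center when the order of the root of unity tends to infinity. To our knowledge, for closed surfaces of genus at least $2$ no such statement was known at a fixed root of unity. Here we show that in the non semi-simple theory one can keep the root of unity fixed and increase the rank instead.

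Fix an odd integer $\ell\ge3$ and a closed oriented surface $\Sigma$ of genus $g\ge2$. For $N$ prime to $\ell$, let $\rho_N$ be the projective representation of $\Mod(\Sigma)$ given by the small quantum group of $\sln_N$ at $\xi=e^{2i\pi/\ell}$. Let $\rho_{N,\omega}$ be the projective representation of the Torelli group given by the unrolled quantum group and a class $\omega$. Our results are the following.
\begin{enumerate}
\item If $f\in\Mod(\Sigma)$ is not central, then $\rho_N(f)\ne1$ for all large $N$. The bound on $N$ does not depend on $\ell$ (Theorem \ref{T:main}).
\item For every $v>0$ and all large $N$, the kernel of $\rho_N$ contains no pseudo-Anosov class whose mapping torus has volume at most $v$. More generally, it contains no non central class which moves a pants decomposition a bounded distance in the pants graph (Theorem \ref{T:bounded} and Corollary \ref{C:volume}).
\item If $f\neq1$ is in the Torelli group and $N$ is large, then $\rho_{N,\omega}(f)\ne1$ for almost every $\omega$ (Theorem \ref{T:graded}).
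\end{enumerate}
For large $v$, statement (2) concerns infinitely many conjugacy classes at once, and it is false for every semi-simple modular category (see Section \ref{S:rel}). We do not prove that any single $\rho_N$ is faithful. In particular we do not answer the questions of \cite{BCGP} as they are asked, for $N=2$, nor the question of linearity of $\Mod(\Sigma)$.

As in \cite{FWW}, we push a curve into a handlebody and show that it does not act like a shorter curve. The proof of \cite{FWW} uses the Jones-Wenzl idempotent on all the strands meeting a disc, and this idempotent does not exist when $\ell$ is small. We use instead weight spaces in which all strands carry different indices. The relevant part of the state sum is then a twisted norm in a Hecke algebra at a root of unity. Such a norm can vanish. The main step is to show that it does not when the curve lies on the boundary of the handlebody. For this we combine the inductive procedure of B\'edard \cite{Be} (see \cite[\S2]{Lu}) with a factorization of rotation braids. Statement (2) follows from a Noetherian argument, which is available because $\ell$ is fixed.

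The paper is organized as follows. Section \ref{S:prelim} collects the facts we use on quantum groups and TQFTs. Section \ref{S:hecke} is about Hecke algebras and can be read on its own. In Section \ref{S:handle} we define an invariant of links in a handlebody and compute a part of it for curves on the boundary. Statements (1) and (2) are proved in Section \ref{S:faithful} and statement (3) in Section \ref{S:graded}. Section \ref{S:rel} compares them with earlier results.

\section{Small quantum groups and their TQFTs}\label{S:prelim}

In this section we fix notation and recall results of \cite{DGP,DGP2,DGGPR}. Throughout, $\ell\ge3$ is odd, $\xi=e^{2i\pi/\ell}$, $z=\xi-\xi^{-1}$, and $N\ge2$ is prime to $\ell$.

\subsection{The small quantum group}
Let $\U_N$ be the small quantum group of $\sln_N$ at $\xi$. It is generated by $E_i,F_i,K_i^{\pm1}$ for $1\le i<N$, with $K_i^\ell=1$. It is a finite dimensional ribbon Hopf algebra, and its ribbon element acts on each simple module by an $\ell$th root of unity. It is factorizable: the maps $\U_N^*\to\U_N$ given by
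\[
\psi\mapsto(\Id\otimes\psi)(\mathcal R_{21}\mathcal R)\quad\text{and}\quad\psi\mapsto(\psi\otimes\Id)(\mathcal R_{21}\mathcal R)
\]
are bijective, where $\mathcal R$ is the R-matrix. The projective modules carry a modified trace $\mathsf t$. It is non degenerate: for $P$ projective, $(u,\kappa)\mapsto\mathsf t_P(u\kappa)$ is a perfect pairing between $\Hom(\C,P)$ and $\Hom(P,\C)$. We write $F'$ for the associated invariant of ribbon graphs in $S^3$ with a projective edge.

Let $V$ be the vector module, with basis $v_1,\dots,v_N$. Let $\xi^{1/N}$ be the $\ell$th root of unity whose $N$th power is $\xi$. The braiding of $V\otimes V$ is $\xi^{-1/N}\check R$, where
\begin{equation}\label{E:R}
\check R(v_i\otimes v_j)=\begin{cases}v_j\otimes v_i& i<j,\\ \xi\,v_i\otimes v_i& i=j,\\ v_j\otimes v_i+z\,v_i\otimes v_j& i>j.\end{cases}
\end{equation}
The pivot acts on $v_j$ by $\xi^{N+1-2j}$. On a pair of vectors $v_i$, $v_j^*$ with $i\ne j$, a crossing acts as the flip times $\xi^{\pm1/N}$, where the sign does not depend on $i$ and $j$.

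\subsection{Mapping class group representations}
By a \emph{curve} we mean an essential simple closed curve on $\Sigma$, up to isotopy. We write $i(\cdot,\cdot)$ for the geometric intersection number and $t_c$ for the Dehn twist along $c$. A mapping class which fixes every unoriented curve is central \cite{FM}.

The modified Hennings invariant of $\U_N$ is the case $\omega=0$ of the invariant of \cite{GHP}. It extends to a TQFT \cite{DGP}, with a finite dimensional state space $\VV_N(\Sigma)$ and a projective representation $\rho_N$ of $\Mod(\Sigma)$. By \cite{DGGPR}, the dual of $\rho_N$ is Lyubashenko's representation \cite{Ly}. We use three properties.
\begin{enumerate}
\item[(T1)] A framed oriented link $L\subset\Sigma\times[0,1]$ colored by $V$ defines an operator $A_L$ on $\VV_N(\Sigma)$, and $\rho_N(f)A_L\rho_N(f)^{-1}=A_{f(L)}$.
\item[(T2)] Let $S^3=M\cup(\Sigma\times[0,1])\cup M'$ be a Heegaard splitting and $T\subset M'$ a ribbon graph with a projective edge. There are a vector $w$ and a linear form $w'$ such that $F'(L\cup T)=w'(A_Lw)$ for all $L$.
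\item[(T3)] The space $\VV_N(\Sigma)$ is spanned by graphs in any handlebody bounded by $\Sigma$. If $c$ bounds a disc in it, then $t_c$ acts, up to a scalar, by applying the ribbon twist to the strands which meet the disc.
\end{enumerate}
An oriented curve is viewed as a link with the framing given by $\Sigma$.

\begin{Lem}\label{L:poly}
For any curve $c$ and any operator $A$ on $\VV_N(\Sigma)$, the operator $\rho_N(t_c^{\ell n})A\rho_N(t_c^{-\ell n})$ is a polynomial function of $n\in\Z$.
\end{Lem}
\begin{proof}
The $\ell$th power of the ribbon element is unipotent, because it acts by $1$ on all simple modules. So by (T3), $t_c^\ell$ acts by a scalar times a unipotent operator.
\end{proof}

\section{Norms of rotation braids}\label{S:hecke}

The goal of this section is Proposition \ref{P:norm}. Here $z$ can be any complex number.

\subsection{The norm}
Let $W=S_{k_1}\times\dots\times S_{k_p}$ be a product of symmetric groups. Its Hecke algebra $\HH(W)$ is the quotient of the group algebra of the product of the braid groups by the relations $T_s^2=1+zT_s$. The product $xy$ of two braids means $x$ followed by $y$. The algebra has a basis $(T_w)_{w\in W}$. Let $\tau$ be the coefficient of $T_1$. Then $\tau$ is a trace, and $(T_w)$ and $(T_{w^{-1}})$ are dual bases for it (see \cite{GP}).

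A \emph{splitting} $I$ divides the strands of each factor of $W$ into one or two intervals, called its \emph{blocks}. It defines a parabolic subgroup $W_I$ and a subalgebra $\HH_I=\HH(W_I)$.

\begin{Def}
A \emph{gluing datum} $(W,I,J,\vp)$ consists of two splittings $I,J$ of $W$ and a size preserving bijection $\vp$ from the blocks of $J$ to the blocks of $I$. We also write $\vp$ for the isomorphism $\HH_J\to\HH_I$ which preserves the order of the strands in each block. The \emph{norm} of $x\in\HH(W)$ is
\[
\Nm(x)=\sum_{w\in W_J}\vp(T_w)\,x\,T_{w^{-1}}.
\]
\end{Def}
For $y\in\HH_J$ one has $\sum T_wy\otimes T_{w^{-1}}=\sum T_w\otimes yT_{w^{-1}}$, as for any pair of dual bases. Hence
\begin{equation}\label{E:slide}
\Nm(\vp(y)x)=\Nm(xy)\quad\text{and}\quad\Nm(\zeta x)=\zeta\Nm(x)
\end{equation}
for $y\in\HH_J$ and $\zeta$ central in $\HH(W)$.

\subsection{Rotation braids}
For an interval $X$ of strands, let $\delta_X$ be the braid in which the last strand of $X$ passes under the others and becomes the first. The braid $\delta_X^{|X|}$ is the full twist, which is central in the braid group of $X$. Let $R_I$ be the abelian group generated by the $\delta_X$, where $X$ is a block of $I$. Let $R$ be the group generated by the $\delta_X$, where $X$ is the set of all strands of a factor.

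For adjacent intervals $X|Y$, let $\beta(X,Y)$ be the braid in which $Y$ passes under $X$ as a flat band. If $0\le s\le|Y|$ and $Y_1$ is the set of the first $s$ positions of $Y$, then
\begin{equation}\label{E:rot}
\delta_{X\cup Y}^{\,s}=\delta_Y^{\,s}\,\beta(X,Y_1).
\end{equation}
Indeed, on the left hand side the strands of $X$ lie above the $s$ moving strands, so the crossings among these can be slid back under $X$.

Let $I,J$ be two splittings. Consider one factor of $W$, and let $A|B$ be the blocks of $I$ and $C|D$ those of $J$, some of them possibly empty. A permutation $d$ is minimal in $W_IdW_J$ exactly when, in each factor, it has the form
\[
AC,\,AD\ |\ BC,\,BD\quad\longmapsto\quad AC,\,BC\ |\ AD,\,BD.
\]
Here $AC$ is the interval of strands which go from $A$ to $C$, and so on, and the order in each of the four intervals is preserved. Let $I'$ be the refinement of $I$ on the left and $J'$ the refinement of $J$ on the right. A \emph{lift} of $d$ is a braid $c$ which, in each factor, exchanges the flat bands $AD$ and $BC$ by passing one of them under the other. So in each factor $c$ is $T_d$ or $(T_{d^{-1}})^{-1}$. It induces an isomorphism $\pi:\HH_{I'}\to\HH_{J'}$ with $yc=c\,\pi(y)$.

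Let $\mathcal D$ be the set of minimal representatives of $W_I/W_{I'}$. Then
\begin{equation}\label{E:mackey}
\HH_I\,c\,\HH_J=\bigoplus_{u\in\mathcal D}T_u\,c\,\HH_J .
\end{equation}
For $c=T_d$ this holds because every element of $W_IdW_J$ is uniquely $udw$ with $u\in\mathcal D$ and $w\in W_J$, and lengths add \cite[\S2.1]{GP}. It says that the multiplication $\HH_I\otimes_{\HH_{I'}}c\HH_J\to\HH(W)$ is injective. The other lifts follow by applying, in some of the factors, the automorphism $T_s\mapsto-T_s^{-1}$, which preserves parabolic subalgebras.

\begin{Lem}\label{L:fact}
Let $I,J$ be splittings and $x\in R$. There are a minimal $d$ and a lift $c$ of $d$ such that
\[
x=\zeta\,u\,c\,r\,v
\]
with $\zeta$ a product of powers of the full twists of the factors, $u\in R_I$, $r\in R_{J'}$ and $v\in R_J$.
\end{Lem}
\begin{proof}
We can assume that $W=S_k$ and, removing full twists, that $x=\delta^t$ with $0\le t<k$. Either $t\le|B|$ or $k-t\le|A|$. In the second case $x$ is the full twist times $\delta^{-(k-t)}$. The reflection which exchanges left and right sends $\delta$ to $\delta^{-1}$ and preserves the form of the conclusion, so it reduces this case to the first.

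Assume $t\le|B|$ and write $B=Q|B'$ with $|Q|=t$. By \eqref{E:rot}, $x=u\,\beta(A,Q)$ with $u=\delta_B^t\in R_I$. The braid $\beta(A,Q)$ takes the order $A,Q,B'$ to $Q,A,B'$. There are three cases, according to where $J$ cuts this last sequence.
\begin{itemize}
\item If it cuts $Q$ into $Q_1|Q_2$, then $\beta(A,Q)=c\,\beta(A,Q_2)$ with $c=\beta(A,Q_1)$.
\item If it cuts $A$ into $A_1|A_2$, then $\beta(A,Q)=c\,\beta(A_1,Q)$ with $c=\beta(A_2,Q)$.
\item If it cuts $B'$, then $\beta(A,Q)=c\,\beta(A,Q)$ with $c=1$.
\end{itemize}
In each case $c$ is a lift of a minimal permutation. The remaining factor lies in a single block of $J$, which $J'$ divides as $X|Y$, and it equals $\beta(X,Y_1)$ for an initial interval $Y_1$ of $Y$. By \eqref{E:rot} it is $rv$, where $r=\delta_Y^{-|Y_1|}\in R_{J'}$ and $v=\delta_{X\cup Y}^{|Y_1|}\in R_J$.
\end{proof}

\begin{Prop}\label{P:norm}
For every gluing datum, every $z\in\C$ and every $x\in R_I\,R\,R_J$, one has $\Nm(x)\ne0$.
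\end{Prop}
\begin{proof}
We use induction on $|W|$. Assume first that $J$ has one block in each factor. Then so does $I$, the map $\vp$ permutes the factors, and $x\in R$. The number $\tau(x^{-1}\Nm(x))$ is the trace of the automorphism $y\mapsto x^{-1}\vp(y)x$ of $\HH(W)$. Since full twists are central, the order of this automorphism divides an integer which does not depend on $z$. So the trace takes finitely many values. It is also a polynomial in $z$, hence it is constant. For $z=0$ it is the number of fixed points of an automorphism of the group $W$, which is positive.

Now assume $|W_J|<|W|$. Apply Lemma \ref{L:fact} to the middle factor of $x$. By \eqref{E:slide} and since $\vp(R_J)=R_I$, the norm of $x$ is an invertible element times $\Nm(cy)$, for some $y\in R_{J'}R_J$. Write each $w\in W_I$ as $uw'$ with $u\in\mathcal D$ and $w'\in W_{I'}$. Then
\[
\Nm(cy)=\sum_{u\in\mathcal D}T_u\,c\sum_{w'\in W_{I'}}\pi(T_{w'})\,y\,\vp^{-1}\big(T_{w'^{-1}}T_{u^{-1}}\big).
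\]
The inner sums lie in $\HH_J$. By \eqref{E:mackey} it is enough to show that the inner sum for $u=1$ is not zero. This sum is the norm of $y$ for
\[
\big(W_J,\ J',\ \vp^{-1}(I'),\ \pi\vp\big).
\]
This is a gluing datum, because $I'$ and $J'$ divide each block of $I$ and of $J$ into at most two parts. The element $y\in R_{J'}R_J$ has the required form for this datum, so its norm is not zero by induction.
\end{proof}

\section{An invariant of links in a handlebody}\label{S:handle}

In this section we associate to a link in a handlebody a linear form on a tensor power of $\U_N$. We then show that, for curves on the boundary, it detects the number of intersections with meridian discs.

\subsection{The invariant}
Let $\Gamma\subset\R^2$ be a trivalent tree with $g$ leaves, with a loop attached at each leaf. Let $\mathcal E$ be its set of edges. We draw $\Gamma$ so that every edge borders the unbounded region and contains a short vertical segment. Let $M\subset S^3$ be a regular neighborhood of $\Gamma$, let $M'$ be the complementary handlebody, and identify $\Sigma$ with $\partial M$. Let $\mathbb D_e$ be the meridian disc of $M$ through the vertical segment of $e$. The curves $\partial\mathbb D_e$ form a pants decomposition.

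Let $L\subset M$ be a framed oriented link colored by $V$, given by a diagram in the planar neighborhood of $\Gamma$. The strands which cross $\mathbb D_e$ define a tensor product $Y_e$ of copies of $V$ and $V^*$. For $h=\bigotimes_eh_e\in\U_N^{\otimes\mathcal E}$, let $\chi_L(h)$ be the Reshetikhin-Turaev state sum of the diagram in which the action of $h_e$ on $Y_e$ is inserted at each $\mathbb D_e$. This defines a linear form $\chi_L=\chi_L^N$ on $\U_N^{\otimes\mathcal E}$.

Choose modules $X_e$. Around each edge $e$ place an arc colored by $X_e$, which comes from the unbounded region, passes over the neighborhood of $e$ and returns under it. Lead the ends of these arcs to the top of the picture without further crossings. Together with $L$, they define an invariant vector
\[
\mathsf J_L\in\bigotimes_e(X_e\otimes X_e^*).
\]

\begin{Lem}\label{L:clasp}
If the $X_e$ are faithful, then $\chi_L$ is the image of $\mathsf J_L$ under a linear map which does not depend on $L$. For each $h$ there are $w\in\VV_N(\Sigma)$ and a linear form $w'$ such that $\chi_L(h)=w'(A_Lw)$ for all links $L$ in a collar of $\Sigma$.
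\end{Lem}
\begin{proof}
The arc at $e$ makes a double braiding with $Y_e$. Contracting its two ends with a vector and a linear form inserts on $Y_e$ the element obtained by applying a matrix coefficient of $X_e$ to one factor of $\mathcal R_{21}\mathcal R$. The cups and caps along which the ends run only change the vector and the form by invertible linear maps. The matrix coefficients of a faithful module span $\U_N^*$, so by factorizability the inserted elements span $\U_N$. This proves the first claim.

Now let every $X_e$ be the regular module. Then $P=\bigotimes_e(X_e\otimes X_e^*)$ is projective. As $\mathsf t$ is non degenerate, there is $\kappa:P\to\C$ with $\chi_L(h)=\mathsf t_P(\mathsf J_L\kappa)$ for all $L$. This number is $F'(L\cup T)$, where $T\subset M'$ is formed by the arcs and a coupon $\kappa$. We conclude with (T2).
\end{proof}

\subsection{Multilinear weights}
Let $Y$ be a tensor product of $a$ copies of $V$ and $b$ copies of $V^*$, in some order, and let $k=a+b$. The standard basis vectors of $Y$ have weights in $\Z^N$. We call $\mu\in\Z^N$ \emph{multilinear} if it has $a$ entries $1$, $b$ entries $-1$, and all other entries $0$. In a basis vector of weight $\mu$ all the factors carry different indices. Let $Y[\mu]$ be the span of these vectors.

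We identify $Y[\mu]$ with a subspace of $V^{\otimes a}\otimes(V^*)^{\otimes b}$ by forgetting how the two kinds of factors are interleaved. Then a crossing between $V$ and $V^*$ acts by a scalar. By \eqref{E:R} and its transpose, the other crossings, rescaled by $\xi^{\pm1/N}$, make $Y[\mu]$ a free module of rank one over $\HH(S_a\times S_b)$. Each basis vector is a generator.

\begin{Lem}\label{L:multi}
Let $N>2k$ and let $\mu,\mu'$ be multilinear. Every $\HH(S_a\times S_b)$-linear map $Y[\mu]\to Y[\mu']$ is induced by an element of $\U_N$ which vanishes on the other weight spaces of $Y$, and on every tensor product of fewer than $k$ copies of $V$ and $V^*$.
\end{Lem}
\begin{proof}
Let $p_\mu$ be the idempotent, in the algebra generated by the $K_i$, of the character of $\mu$. Suppose that $p_\mu$ does not kill a basis vector of weight $\nu$ in a product of $k'\le k$ factors. Then all entries of $\nu-\mu$ are congruent modulo $\ell$. Since $N>2k$ one of them is $0$, so $\nu\equiv\mu$ modulo $\ell$. Thus $\nu$ has at least $k$ non zero entries. This forces $k'=k$ and entries $\pm1$, and then $\nu=\mu$ because $\ell\ge3$. So multiplication on the right by $p_\mu$ gives the two vanishing properties.

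The action of $\U_N$ commutes with braids. It is therefore enough to show that $Y[\mu']\subset\U_Ny$ for a generator $y$ of $Y[\mu]$. If $\mu_i-\mu_{i+1}=n\in\{1,2\}$, then $E_i$ kills $Y[\mu]$, since the resulting weight would need $k+2$ factors. So $E_i^nF_i^n$ acts on $Y[\mu]$ by $1$ or by $(\xi+\xi^{-1})^2\neq0$. Hence $\U_N$ induces isomorphisms in both directions between $Y[\mu]$ and $Y[s_i\mu]$, where $s_i$ exchanges the entries $i$ and $i+1$. We can thus assume $\mu=\mu'=(1^a,(-1)^b,0,\dots,0)$.

If $\mu_i=\mu_{i+1}\ne0$, then $F_iE_i$ acts only on the two factors which carry the indices $i$ and $i+1$. It sends a basis vector to a multiple of itself plus a non zero multiple of the vector in which these two indices are exchanged. These exchanges act transitively on the basis of $Y[\mu]$, and the lemma follows.
\end{proof}

\subsection{Curves on the boundary}
For a curve $K$ let $k_e=i(K,\partial\mathbb D_e)$. We say that $K$ is \emph{taut} if the numbers $k_e$ satisfy the triangle inequalities at every vertex of $\Gamma$, a loop being counted twice. This means that, in minimal position, every arc of $K$ in a pair of pants joins two different boundary components.

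\begin{theo}\label{T:detect}
Let $K$ be a taut oriented curve and $N>2\sum_ek_e$. There is $h\in\U_N^{\otimes\mathcal E}$ such that $\chi_K(h)\ne0$, and $\chi_L(h)=0$ for every link $L$ which meets some disc $\mathbb D_e$ in fewer than $k_e$ points.
\end{theo}
\begin{proof}
\textbf{Step 1, the gluing datum.}
Put $K$ in Dehn-Thurston position. Near each vertex, $K$ consists of disjoint arcs on the top of $M$ which join different half-edges. On the tube around $e$ it is a power of the rotation $\delta$ on $k_e$ strands, which we place on the vertical segment of $e$. Changing the framing to the blackboard framing multiplies $\chi_K$ by a non zero scalar.

Each edge gives two directed edges. For a directed edge $\vec e$, number the $k(\vec e)$ strands which travel along $\vec e$ from left to right, as seen in the direction of travel. Let $W=\prod_{\vec e}S_{k(\vec e)}$. Powers of rotations remain powers of rotations when strands are erased and when the plane is turned by an angle $\pi$. So the braids formed by these strands define an element $x\in R$.

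A \emph{turn} is the set of all arcs at a vertex which come from a given directed edge and go into a given directed edge. At the end of $\vec e$ the strands form at most two intervals, one for each turn. This defines a splitting $J$. The same is true at the start of $\vec e$, and defines a splitting $I$. Each turn is a block of $J$ and a block of $I$, with the same order of the strands. So we get a gluing datum $(W,I,J,\vp)$.

\smallskip\noindent
\textbf{Step 2, the element $h$.}
There are $\sum_ek_e<N$ arcs. Give the turns pairwise disjoint sets of indices $\Lambda_t\subset\{1,\dots,N\}$, with one index for each arc of $t$. When $t$ and $t'$ are the left and the right turn at the end of the same directed edge, we take the indices of $\Lambda_t$ smaller than those of $\Lambda_{t'}$.

Let $y_I\in\bigotimes_{\vec e}V^{\otimes k(\vec e)}$ be the basis vector in which each block of $I$ carries the indices of its turn in increasing order. Define $y_J$ in the same way. Both generate free right $\HH(W)$-modules. In $y_J$ the indices increase along each factor. So by \eqref{E:R} the rearrangements of $y_J$ are the vectors $y_JT_w$, and the coefficient of $y_JT_w$ in $y_J\eta$ is $\tau(\eta T_{w^{-1}})$.

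At each end of the vertical segment of $e$, the upward and the downward strands belong to different turns, because $K$ is taut. So their indices are distinct, and define a multilinear weight $\mu_e$ at the bottom and a multilinear weight $\mu'_e$ at the top. Fix $b\in\HH(W)$, and write it as a sum of tensor products of elements of the factors. Lemma \ref{L:multi}, applied on each edge to $\mu_e$ and $\mu'_e$, gives $h\in\U_N^{\otimes\mathcal E}$ which kills the other weight spaces and acts as
\[
y_I\,\eta\longmapsto y_J\,b\,\eta\qquad(\eta\in\HH(W)).
\]
Here the map is read in the direction of travel, so it is transposed on the downward strands. By the same lemma, $\chi_L(h)=0$ if $L$ meets some $\mathbb D_e$ in fewer than $k_e$ points.

\smallskip\noindent
\textbf{Step 3, the state sum.}
Consider a state of the arcs which contributes to $\chi_K(h)$. An index of $\Lambda_t$ occurs only at the end of the directed edge from which $t$ comes, and at the start of the one into which $t$ goes. So it is carried by an arc of $t$. Hence the contributing states are indexed by $w\in W_J$. The state $w$ has the vector $y_JT_w$ at the ends of the directed edges and the vector $y_I\vp(T_w)$ at their starts.

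The cups and caps of an arc give a non zero factor which depends only on its index and on its turn. The product of these factors is therefore the same for all states. The crossings between opposite strands, and the rescaling of the other crossings, also give a constant non zero factor. Thus there is $\kappa\ne0$, independent of $b$, with
\[
\chi_K(h)=\kappa\sum_{w\in W_J}\tau\big(b\,\vp(T_w)\,x\,T_{w^{-1}}\big)=\kappa\,\tau\big(b\Nm(x)\big).
\]
By Proposition \ref{P:norm}, $\Nm(x)\ne0$. Since $\tau$ is non degenerate, $b$ can be chosen so that $\chi_K(h)\ne0$.
\end{proof}

\subsection{Change of rank}
The next lemma is a form of the composition product of Jaeger \cite{Ja} and Turaev \cite{Tu}.

\begin{Lem}\label{L:rank}
Let $h$ be a tensor product of polynomials in the generators $E_i$, $F_i$, $K_i^{\pm1}$ with $i<N$. Then $\chi_L^{N+\ell}(h)=\chi_L^N(h)$ for every link $L$.
\end{Lem}
\begin{proof}
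Use a diagram in which all crossings are oriented upward. Since $\xi^{1/N}=\xi^{1/(N+\ell)}$, we can use $\check R$ for the crossings in both ranks. Call an index \emph{low} if it is at most $N$, and \emph{high} otherwise. The element $h$ acts on the low strands as it does in rank $N$, and does not see the high strands. By \eqref{E:R}, when a low strand meets a high strand, either they pass through each other with weight $1$, or the crossing is smoothed with weight $\pm z$. These weights do not depend on the values of the indices.

Fix which segments of the diagram are high. They form an oriented link diagram. In rank $N+\ell$ the pivot acts on $v_{N+j}$ by $\xi^{-N}\xi^{\ell+1-2j}$. So the sum over the high indices factors out, and up to a power of $\xi$ it is the $\mathfrak{gl}_\ell$ invariant of this link. If the link is not empty, this invariant is a multiple of $(\xi^\ell-\xi^{-\ell})/z=0$. The remaining states have only low indices. They give $\chi^N_L(h)$, because $\xi^{N+\ell+1-2j}=\xi^{N+1-2j}$.
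\end{proof}

\section{Faithfulness}\label{S:faithful}

\subsection{Asymptotic faithfulness}

\begin{Prop}\label{P:curves}
Let $\alpha,\beta$ be oriented curves which are different as unoriented curves. There are $\psi\in\Mod(\Sigma)$ and $N_0$, independent of $\ell$, such that $\chi^N_{\psi\alpha}$ and $\chi^N_{\psi\beta}$ are linearly independent for all $N\ge N_0$. For these $N$ the operators $A_\alpha$ and $A_\beta$ are linearly independent.
\end{Prop}
\begin{proof}
We use the following facts (see \cite{FLP} and \cite[Proposition 3.4]{FM}). A curve is determined by its intersection numbers. The orbit of any curve is dense in the space $\mathcal{PML}$ of projective measured laminations. For any curves $c,\gamma,d$ and $n\ge0$,
\begin{equation}\label{E:twist}
\big|\,i(t_c^n\gamma,d)-n\,i(\gamma,c)\,i(c,d)\,\big|\le i(\gamma,d).
\end{equation}

The multicurves which meet each $\partial\mathbb D_e$ twice satisfy strict triangle inequalities at all vertices. This condition is open in $\mathcal{PML}$, so it holds for some curve $c$. The laminations which meet both $\alpha$ and $\beta$, with different intersection numbers, form a non empty open set. So there is $\psi_0\in\Mod(\Sigma)$ such that, after possibly exchanging $\alpha$ and $\beta$,
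\[
0<i(\psi_0\alpha,c)<i(\psi_0\beta,c).
\]
Let $\psi=t_c^n\psi_0$. By \eqref{E:twist}, for large $n$ both $\psi\alpha$ and $\psi\beta$ are taut, and $\psi\alpha$ meets each $\partial\mathbb D_e$ fewer times than $\psi\beta$. Fix such an $n$, and let $N>2\sum_ei(\psi\beta,\partial\mathbb D_e)$. Theorem \ref{T:detect} shows that $\chi_{\psi\alpha}\ne0$, and gives $h$ with $\chi_{\psi\alpha}(h)=0\ne\chi_{\psi\beta}(h)$. This proves the first claim. The second follows from Lemma \ref{L:clasp} and (T1).
\end{proof}

\begin{theo}[Asymptotic faithfulness in the rank]\label{T:main}
Let $f\in\Mod(\Sigma)$ be non central. There is $N_0$ such that $f$ does not act as a scalar on $\VV_N(\Sigma)$, for every odd $\ell\ge3$ and every $N\ge N_0$ prime to $\ell$.
\end{theo}
\begin{proof}
There is a curve $\alpha$ with $f\alpha\ne\alpha$ as unoriented curves. If $f$ acts as a scalar, then $A_{f\alpha}=A_\alpha$ by (T1). For large $N$ this contradicts Proposition \ref{P:curves}.
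\end{proof}

\subsection{Mapping classes of bounded volume}

\begin{Prop}\label{P:family}
Fix $\ell$, curves $c_1,\dots,c_s$ and $f_0\in\Mod(\Sigma)$. For $n\in\Z^s$ let
\[
f(n)=t_{c_1}^{\ell n_1}\cdots t_{c_s}^{\ell n_s}f_0 .
\]
There is $N_0$ such that, for $N\ge N_0$ prime to $\ell$, every $f(n)$ in the kernel of $\rho_N$ is central.
\end{Prop}
\begin{proof}
Let $Z_N$ be the set of $n\in\Z^s$ such that
\[
\chi^N_{\psi f(n)\alpha}=\chi^N_{\psi\alpha}
\]
for all $\psi\in\Mod(\Sigma)$ and all oriented curves $\alpha$. By (T1) and Lemma \ref{L:clasp}, $Z_N$ contains every $n$ with $f(n)\in\ker\rho_N$. By the same statements and Lemma \ref{L:poly}, each number $\chi^N_{\psi f(n)\alpha}(h)$ is a polynomial in $n$. So $Z_N$ is closed for the Zariski topology of $\Z^s$. By Lemma \ref{L:rank}, $Z_{N+\ell}\subset Z_N$.

The Zariski topology is Noetherian. So for $N$ in a given class modulo $\ell$, the sets $Z_N$ are eventually equal to their intersection. By Proposition \ref{P:curves}, if $n$ lies in this intersection then $f(n)$ fixes every unoriented curve, and so it is central. There are finitely many classes modulo $\ell$, which gives the result.
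\end{proof}

Let $d_{\mathcal P}$ be the distance in the pants graph of $\Sigma$.

\begin{theo}[Faithfulness at bounded distance]\label{T:bounded}
Fix $\ell$ and $r\ge0$. There is $N_0$ with the following property. If $N\ge N_0$ is prime to $\ell$, $f\in\ker\rho_N$, and $d_{\mathcal P}(P,fP)\le r$ for some pants decomposition $P$, then $f$ is central.
\end{theo}
\begin{proof}
The group $\Mod(\Sigma)$ has finitely many orbits of vertices and of oriented edges in the pants graph. Let $P_1,\dots,P_m$ represent the orbits of vertices. Since the kernel is normal, we can assume that $P$ is one of them. Let $\Theta_j$ be the abelian group generated by the $\ell$th powers of the twists along the curves of $P_j$. It has finite index in the stabilizer of $P_j$.

So there is a finite set $\mathcal A\subset\Mod(\Sigma)$ such that every neighbor of $P_j$ is $\theta aP_k$, for some $\theta\in\Theta_j$, $a\in\mathcal A$ and $k$. Apply this along a path from $P$ to $fP$, and then use that $\Theta_j$ has finite index in the stabilizer once more. We find that $f$ is a product of a bounded number of elements of the groups $\Theta_j$ and of a fixed finite set. Moving the latter to the right conjugates twists to twists. Hence all such $f$ lie in finitely many families of the kind considered in Proposition \ref{P:family}.
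\end{proof}

In particular, for large $N$ the representation $\rho_N$ is injective modulo the center on the infinite set $\{f: d_{\mathcal P}(P,fP)\le r\}$.

\begin{Cor}\label{C:volume}
Fix $\ell$ and $v>0$. For all large $N$ prime to $\ell$, the kernel of $\rho_N$ contains no pseudo-Anosov class whose mapping torus has hyperbolic volume at most $v$.
\end{Cor}
\begin{proof}
Brock proved that, for a pseudo-Anosov class $f$, the translation distance $\min_Pd_{\mathcal P}(P,fP)$ is bounded above in terms of $g$ and the volume of the mapping torus \cite{Br}. So Theorem \ref{T:bounded} applies.
\end{proof}

\section{The graded representations}\label{S:graded}

In this section we pass from $\omega=0$ to a generic cohomology class, using that the graded invariants depend holomorphically on the weights.

\subsection{The graded TQFT}
We recall some facts from \cite{DGP2,DR}; see also \cite[Sections 2 and 8]{GHP}. Let $\cat^H$ be the category of weight modules of the unrolled quantum group of $\sln_N$ at $\xi$. It is graded by $G=\mathfrak h^*/\Lambda$, where $\Lambda$ is the root lattice, and its projective modules carry a non degenerate modified trace. Restriction is a ribbon functor from the degree zero part of $\cat^H$ to $\U_N$-modules.

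Let $V_\lambda$ be the finite dimensional Verma module of highest weight $\lambda\in\mathfrak h^*$. Its structure maps are holomorphic in $\lambda$, on a fixed vector space. There is a symmetric set $\mathcal X\subset G$, a finite union of hypersurfaces, outside which the graded pieces of $\cat^H$ are semi-simple. We call a degree \emph{generic} if it is not in $\mathcal X$. The simple modules of generic degree are the $V_\lambda$. They are projective and their modified dimension is holomorphic in $\lambda$. If $\lambda_0$ is $\ell-1$ times the half sum of the positive roots, then $V_{\lambda_0}$ has degree zero and restricts to the Steinberg module, which is projective.

Since $N$ is prime to $\ell$, every simple $\U_N$-module lifts to a module of degree zero. We color links by such a lift of $V$.

The modified graded Hennings invariant of $\cat^H$ extends to a TQFT. For $\omega\in H^1(\Sigma;G)$, let $\VV_N(\Sigma,\omega)$ be the degree zero part of the state space. It carries a projective representation $\rho_{N,\omega}$ of the Torelli group. Property (T1) holds, where now a mapping class $\psi$ maps $\VV_N(\Sigma,\omega)$ to $\VV_N(\Sigma,\psi_*\omega)$. Property (T2) holds with graphs in both handlebodies, for the class $\omega$ defined by the degrees of their colors. Finally, graphs in a given handlebody span $\VV_N(\Sigma,\omega)$, and graphs in a given handlebody on the other side of $\Sigma$ span its dual.

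\subsection{Generic classes}

\begin{theo}[Graded asymptotic faithfulness]\label{T:graded}
Let $f\ne1$ be in the Torelli group of $\Sigma$. For all large $N$ prime to $\ell$, there is an open subset of full measure of $H^1(\Sigma;G)$ on which $\rho_{N,\omega}(f)$ is not a scalar.
\end{theo}
\begin{proof}
The class $f$ is not central, so there is a curve $\alpha$ which differs from $\beta=f\alpha$ as an unoriented curve. After conjugating $f$, Proposition \ref{P:curves} allows us to assume that $\chi_\alpha\ne\chi_\beta$. It is enough to show that $A_\alpha\ne A_\beta$ on $\VV_N(\Sigma,\omega)$, for $\omega$ in an open set of full measure.

\smallskip\noindent
\textbf{Step 1, one non zero class.}
Let $S$ be the direct sum of lifts of all simple $\U_N$-modules. For $a\in\mathfrak h^*$ let
\[
X(a)=V_{\lambda_0+a}\otimes V_{\lambda_0}^*\otimes S.
\]
The restriction of $X(0)$ to $\U_N$ is projective and maps onto every simple module, so it is faithful. In the definition of $\mathsf J_L$, color the arc at the $i$th loop of $\Gamma$ by $X(a_i)$ and the other arcs by $X(0)$. The vector $\mathsf J_L(a)$ depends continuously on $a=(a_1,\dots,a_g)$. By Lemma \ref{L:clasp}, $\mathsf J_\alpha(0)\ne\mathsf J_\beta(0)$. So we can choose $a$ such that all the $a_i$ have generic degree and $\mathsf J_\alpha(a)\ne\mathsf J_\beta(a)$.

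As the modified trace is non degenerate, the arcs can be closed by a coupon to form a graph $T\subset M'$ with $F'(\alpha\cup T)\ne F'(\beta\cup T)$. Thus $A_\alpha\ne A_\beta$ on $\VV_N(\Sigma,\omega_0)$, for the class $\omega_0$ defined by $T$. This class is zero on the meridian $m_i$ of the $i$th loop, and takes the value $\pm a_i$ on its longitude $l_i$.

\smallskip\noindent
\textbf{Step 2, deformation.}
Let $M_1$ and $M_2$ be handlebodies on the two sides of $\Sigma$ whose meridians are the curves $l_i$ and the curves $t_{m_i}(l_i)$, respectively. They form a Heegaard splitting of $S^3$, and $\omega_0$ is generic on all these $2g$ meridians. By semi-simplicity, a graph in $M_j$ is skein equivalent to a linear combination of \emph{roses}. A rose has $g$ loops dual to the meridians, colored by Verma modules $V_{\lambda_1},\dots,V_{\lambda_g}$, and one coupon, which is an invariant vector of $\bigotimes_iV_{\lambda_i}\otimes V_{\lambda_i}^*$. So there are roses $T_1\subset M_1$ and $T_2\subset M_2$ for which
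\begin{equation}\label{E:diff}
F'(T_1\cup\alpha\cup T_2)-F'(T_1\cup\beta\cup T_2)
\end{equation}
is not zero.

Let $\Omega\subset(\mathfrak h^*)^{2g}$ be the connected open set of $2g$-tuples of weights of generic degree. By duality, the dimension of the space of coupons of a rose is the multiplicity of $V_{\lambda_1}$ in $V_{\lambda_1}\otimes Y$, where $Y=\bigotimes_{i\ge2}V_{\lambda_i}\otimes V_{\lambda_i}^*$. By semi-simplicity this is the dimension of the zero weight space of $Y$, which is constant. Hence the coupons of $T_1$ and of $T_2$ form two holomorphic vector bundles over $\Omega$.

Expression \eqref{E:diff} is a holomorphic bilinear form on these bundles, and it is not identically zero. So it vanishes only over a proper analytic subset $Z\subset\Omega$. The degrees of the weights define a covering map from $\Omega$ onto an open subset of full measure of $H^1(\Sigma;G)\cong G^{2g}$. The image of $\Omega\setminus Z$ is then open and of full measure. On it $A_\alpha\ne A_\beta$, by (T2).
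\end{proof}

The Torelli group is countable. So for almost every choice of classes $\omega_N$, the product of the representations $\rho_{N,\omega_N}$, over any infinite set of ranks prime to $\ell$, is faithful.

\section{Relations with other faithfulness results}\label{S:rel}

\subsection{Semi-simple theories}
For a semi-simple modular category there is $n\ge1$ such that all the $t_c^n$ lie in the kernel. These elements fix a pants decomposition, so Theorem \ref{T:bounded} fails already for $r=0$. Corollary \ref{C:volume} fails too. If $\alpha$ and $\beta$ fill $\Sigma$, then $t_\alpha^nt_\beta^{-n}$ is pseudo-Anosov and lies in the kernel. Its mapping torus is a Dehn filling of a manifold which does not depend on $n$, so its volume is bounded by a constant which does not depend on the category.

The theorems of \cite{An,FWW} fix the rank and let the order of the root of unity grow. Theorem \ref{T:main} does the opposite, and the ranks it uses can be much larger than $\ell$, where there is no Witten-Reshetikhin-Turaev theory. Taut curves are the ``graph geodesics'' of \cite{FWW}, and Theorem \ref{T:detect} replaces the computation with Jones-Wenzl idempotents made there.

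\subsection{Homological representations}
For a surface with one boundary component, the representations of Moriyama \cite{Mo} on the homology of configuration spaces are asymptotically faithful in the number of points. De Renzi and Martel \cite{DM} identify the representation of the small quantum group of $\sln_2$ with a part of the twisted homology of these spaces. At a fixed root of unity this part involves a bounded number of points, so this does not give a faithfulness statement for the TQFT. The Noetherian argument of Proposition \ref{P:family} applies to any family of representations with decreasing kernels in which Dehn twists are unipotent, such as Moriyama's. What is new in Theorem \ref{T:bounded} is that it holds for the representation of a single TQFT. The argument gives no explicit value of $N_0$, and we do not know whether $N_0$ can be chosen independently of $r$. If it can, then $\rho_N$ is faithful modulo the center for large $N$.

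\begin{thebibliography}{DGGPR}

\bibitem[An]{An} J.~E. Andersen, \emph{Asymptotic faithfulness of the quantum $SU(n)$ representations of the mapping class groups}, Ann. of Math. 163 (2006), 347--368.

\bibitem[BCGP]{BCGP} C.~Blanchet, F.~Costantino, N.~Geer and B.~Patureau-Mirand, \emph{Non semi-simple TQFTs, Reidemeister torsion and Kashaev's invariants}, Adv. Math. 301 (2016), 1--78.

\bibitem[Be]{Be} R.~B\'edard, \emph{On the Brauer liftings for modular representations}, J. Algebra 93 (1985), 332--353.

\bibitem[Br]{Br} J.~Brock, \emph{Weil-Petersson translation distance and volumes of mapping tori}, Comm. Anal. Geom. 11 (2003), 987--999.

\bibitem[DGGPR]{DGGPR} M.~De Renzi, A.~Gainutdinov, N.~Geer, B.~Patureau-Mirand and I.~Runkel, \emph{Mapping class group representations from non-semisimple TQFTs}, Commun. Contemp. Math. 25 (2023); arXiv:2010.14852.

\bibitem[DGP]{DGP} M.~De Renzi, N.~Geer and B.~Patureau-Mirand, \emph{Renormalized Hennings invariants and $2+1$-TQFTs}, Comm. Math. Phys. 362 (2018), 855--907.

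\bibitem[DGP2]{DGP2} M.~De Renzi, N.~Geer and B.~Patureau-Mirand, \emph{Non-semisimple quantum invariants and TQFTs from small and unrolled quantum groups}, Algebr. Geom. Topol. 20 (2020), 3377--3422.

\bibitem[DM]{DM} M.~De Renzi and J.~Martel, \emph{Homological construction of quantum representations of mapping class groups}, arXiv:2212.10940.

\bibitem[DR]{DR} M.~De Renzi, \emph{Non-semisimple extended topological quantum field theories}, Mem. Amer. Math. Soc. 277 (2022).

\bibitem[FLP]{FLP} A.~Fathi, F.~Laudenbach and V.~Po\'enaru, \emph{Thurston's work on surfaces}, Princeton Univ. Press, 2012.

\bibitem[FM]{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem[FWW]{FWW} M.~Freedman, K.~Walker and Z.~Wang, \emph{Quantum $SU(2)$ faithfully detects mapping class groups modulo center}, Geom. Topol. 6 (2002), 523--539.

\bibitem[GHP]{GHP} N.~Geer, N.~P. Ha and B.~Patureau-Mirand, \emph{Modified graded Hennings invariants from unrolled quantum groups and modified integral}, arXiv:2006.12050.

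\bibitem[GP]{GP} M.~Geck and G.~Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori-Hecke algebras}, Oxford Univ. Press, 2000.

\bibitem[Ja]{Ja} F.~Jaeger, \emph{Composition products and models for the homfly polynomial}, Enseign. Math. 35 (1989), 323--361.

\bibitem[Lu]{Lu} G.~Lusztig, \emph{Parabolic character sheaves, I}, Mosc. Math. J. 4 (2004), 153--179.

\bibitem[Ly]{Ly} V.~Lyubashenko, \emph{Invariants of $3$-manifolds and projective representations of mapping class groups via quantum groups at roots of unity}, Comm. Math. Phys. 172 (1995), 467--516.

\bibitem[Mo]{Mo} T.~Moriyama, \emph{The mapping class group action on the homology of the configuration spaces of surfaces}, J. Lond. Math. Soc. 76 (2007), 451--466.

\bibitem[Tu]{Tu} V.~Turaev, \emph{Skein quantization of Poisson algebras of loops on surfaces}, Ann. Sci. \'Ecole Norm. Sup. 24 (1991), 635--704.

\end{thebibliography}
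\end{document}
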